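\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}
\begin{center}
\large\textsc{The minimal monochromatic $K_4$-density without flag algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sperfeld \cite{sperfeld} proved with a computer that the minimal density $m_4$ of monochromatic $K_4$'s in a $2$-coloring of a large complete graph is at least $\frac1{34.7858}$. We prove $m_4\geq\frac1{34.785}$ from one spectral estimate and two explicit squares. These reduce the problem to inequalities for polynomials in one variable, which can be checked with a pocket calculator. The spectral estimate alone gives $m_4>\frac1{35.4}$ in half a page.
\end{abstract}

\section{Introduction}
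Let $m_t$ be the limit, as $n\to\infty$, of the least possible proportion of monochromatic $K_t$'s in a $2$-coloring of the edges of $K_n$. Goodman's theorem \cite{goodman} gives $m_3=\frac14$, the value of a random coloring. Erd\H{o}s \cite{erdos} expected random colorings to be optimal for all $t$, but Thomason \cite{thomason} found colorings which show $m_4<\frac1{33}$. The current record is $m_4<0.030139$ \cite{ef}. From below, Giraud \cite{giraud} obtained $m_4>\frac1{46}$ by hand (see also \cite{wolf}). Sperfeld \cite{sperfeld} raised this to $\frac1{34.7858}$ with Razborov's flag algebras \cite{razborov}. Larger computations of the same kind gave $0.028766$ \cite{niess} and $0.0296$ \cite{gllv}.

Sperfeld's proof is the smallest of these. It consists of ten positive definite matrices, with $330$ independent entries of up to eleven digits, and one inequality for each of the $156$ graphs on six vertices. Our proof enumerates no such graphs, and we do all its counting in Section \ref{sec:sign}. It still ends with a numerical step, carried out in Section \ref{sec:main}, but this step uses only six rows of parameters with at most three significant digits.

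Expanding over subgraphs with an even number of edges is standard \cite{jst}. The use of Cauchy--Schwarz on triples of vertices goes back to Giraud, and the squares in Lemmas \ref{lem:three} and \ref{lem:four} are of the kind used in \cite{razborov,sperfeld}. Eigenvalues were used in \cite{bpr} to count $4$-cliques in strongly regular graphs. Chen \cite{chen} recently replaced flag algebra proofs by elementary ones for two graphs on five vertices.

Throughout, $\E$ is the average over independent uniformly chosen vertices, and $\E_c$ is the average over $c$ alone. We put $\langle f,g\rangle=\E f_ag_a$, and a matrix $Y$ acts by $(Yf)_a=\E_bY_{ab}f_b$. We often drop the index $ab$ from a function of a pair.

\section{Sign Matrices}\label{sec:sign}
We describe a coloring by a symmetric matrix $U$ with entries $\pm1$, choosing the signs on the diagonal arbitrarily. Define
\[
d_a=\E_bU_{ab},\qquad D_{ab}=d_a+d_b,\qquad e=\E d,\qquad P=\E d^2,\qquad V=P-e^2 .
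\]
Replacing $U$ by $-U$ if necessary, we assume $y:=-e\geq0$. For a pair $a,b$ let $f_{ab}(c)=U_{ac}U_{bc}$ and
\[
x_{ab}=U_{ab}\langle f_{ab},1\rangle\in[-1,1],\qquad k_{ab}=U_{ab}\langle f_{ab},Uf_{ab}\rangle .
\]
These are the signed densities of triangles and of $K_4$'s on $ab$. We have
\begin{equation}\label{eq:basic}
\E Ux=P,\qquad \E Uk=\E Ux^2,\qquad k\geq Ue-1+x^2 .
\end{equation}
The two identities follow by changing the order of averaging. The inequality holds because $|\langle f,Uf\rangle-e|\leq\E_{c,c'}(1-f(c)f(c'))=1-x^2$ for $f=f_{ab}$.

Four vertices are monochromatic with indicator $2^{-6}\big(\prod(1+U_{ij})+\prod(1-U_{ij})\big)$. The nonempty subgraphs of $K_4$ with an even number of edges are twelve paths, three matchings, three $4$-cycles, twelve triangles with a pendant edge, and $K_4$. So the monochromatic $K_4$-density is $(1+F)/32+O(1/n)$, where
\begin{equation}\label{eq:F}
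F=12P+3y^2+\E\,(3x^2+6Dx+k)=6P-3y^2+3\E(x+D)^2+\E k .
\end{equation}

\begin{lemma}\label{lem:spec}
We always have $F>-0.096$, and hence $m_4>\frac1{35.4}$. If $P\geq0.041$, then $F>-0.08$.
\end{lemma}
\begin{proof}
Put $p=\sqrt P$, and let $Y$ be the operator obtained from $U$ by replacing each eigenvalue by its absolute value. The two operators have the same square, so $\E_bY_{ab}^2=1$ for every $a$, and $\|Y1\|=\|U1\|=p$. Averaging $k_{ab}\geq-\langle f_{ab},Yf_{ab}\rangle$ gives $\E k\geq-\E x^2Y$.

With $T=D-2e$ we have $x^2=(x+D)(x-D)+T^2+4e(e+T)$. We estimate the three parts separately:
\begin{align*}
\E(x+D)(x-D)Y&\leq3\E(x+D)^2+\tfrac1{12}\E(1+2|d_a|)^2Y_{ab}^2\\
&\leq3\E(x+D)^2+\tfrac1{12}(1+2p)^2,\\
\E T^2Y&\leq\E T^2+\tfrac14\E T^2Y_{ab}^2\leq2V+\E(d_a-e)^2Y_{ab}^2=3V,\\
4e\,\E(e+T)Y&=4e\langle2d-e,Y1\rangle\leq4yp\sqrt{4P-3y^2}\leq\tfrac8{\sqrt3}p^3 .
\end{align*}
Now \eqref{eq:F} gives
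\[
F\geq3p^2-\tfrac1{12}(1+2p)^2-\tfrac8{\sqrt3}p^3 .
\]
This cubic has a local minimum $-0.0953\ldots$ at $p=0.078\ldots$ and a local maximum at $p=0.306\ldots$. It exceeds $-0.08$ at $p=\sqrt{0.041}$ and at $p=\frac38$. This settles $p\leq\frac38$.

For $p\geq\frac38$ we use $\E U(x+D)=3P$ and $k\geq-1$ in \eqref{eq:F}, and get $F\geq27P^2+3P-1>-0.05$.
\end{proof}

In the next two lemmas, $\theta$ is an arbitrary function of a pair.

\begin{lemma}\label{lem:three}
For every real number $\lambda$,
\[
\E\Big[Ux^3+xk-4\lambda Ux^2-2\lambda Dx+(1+U)\big(2\theta k+\theta^2-2\lambda\theta D+2\lambda^2(1+x)\big)\Big]\geq0 .
\]
\end{lemma}
\begin{proof}
Let $K_{abc}=U_{ab}U_{ac}U_{bc}\,\E_{c'}U_{ac'}U_{bc'}U_{cc'}$. The left side is the expansion of
\[
\E\,(1+U_{ab})\big(K_{abc}+\theta_{ab}-\lambda(U_{ac}+U_{bc})\big)^2 .
\]
Indeed $\E_cK_{abc}=k_{ab}$, and changing the order of averaging gives
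\[
\E K^2=\E Ux^3,\quad \E U_{ab}K^2=\E xk,\quad \E U_{ac}K=\E Ux^2,\quad \E U_{ab}U_{ac}K=\tfrac12\E Dx .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
For a real function $L$ on the vertices, put $J_{ab}=4(L_aL_b-L_ad_b-L_bd_a)$ and $Z=\E L^2+y\,\E L^2d-2(\E Ld)^2+\frac1{16}\E J^2$. Then
\[
\E\big[x^4-4(L_a+L_b)x^3+12L_aL_bx^2+2\theta k+\theta^2+\theta J\big]+4Z\geq0 .
\]
\end{lemma}
\begin{proof}
Call four random vertices $1,2,3,4$, and put $g=\E_c\prod_iU_{ic}$, $s_i=\prod_{j\neq i}U_{ij}$ and $z=U_{12}U_{34}$. The left side is the expansion of
\[
\E\,(1-z)\Big(g-\sum_iL_is_i\Big)^2+\E\big(k+\theta+\tfrac12J\big)^2 .
\]
To see this, cancel repeated edges by $U_{ij}^2=1$. For $i\neq j$ this gives
\begin{align*}
\E g^2&=\E x^4,& \E gL_is_i&=\E L_ax^3,& \E L_iL_js_is_j&=\E L_aL_bx^2,\\
\E zg^2&=\E k^2,& \E zgL_is_i&=\E L_ad_bk,& \E zL_i^2&=e\,\E L^2d .
\end{align*}
Finally, $\E zL_iL_js_is_j$ equals $\E L_aL_bk$ if $\{i,j\}$ is $\{1,2\}$ or $\{3,4\}$, and it equals $(\E Ld)^2$ for the other four pairs.
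\end{proof}

As a first application, take $L=-d/2$ and $\theta=\frac16$. Then $J=5d_ad_b$ and $4Z\leq(1+y+\frac{17}4P)P$. Also $x^4+2Dx^3+3d_ad_bx^2\leq x^2(x+D)^2\leq(x+D)^2$. So Lemma \ref{lem:four} and \eqref{eq:F} give
\begin{equation}\label{eq:first}
F\geq-\tfrac1{12}+\big(3-3y-\tfrac{51}4P\big)P-\tfrac{11}2y^2 .
\end{equation}

\section{Main Result}\label{sec:main}
\begin{theorem}
\[
m_4\geq\frac1{34.785}>\frac1{34.7858}.
\]
\end{theorem}
\begin{proof}
It suffices to show $F\geq-0.08005$, so assume $F<-0.08$. Lemma \ref{lem:spec} gives $P<0.041$, and so $y<0.203$. Choose a row of Appendix \ref{app:par} whose interval $[y_1,y_2]$ contains $y$, and take all parameters from this row. In rows 1--4 the bracket in \eqref{eq:first} exceeds $2.2$. Hence $V\leq W(y)$, where
\[
W(y)=0.0016+1.5y^2\ \text{ in rows 1--4},\qquad W(y)=0.041-y^2\ \text{ in rows 5 and 6}.
\]

\emph{Step 1: reduction to a single pair.} Put
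\begin{gather*}
u=d+y_0,\qquad S=u_a+u_b,\qquad \Pi=u_au_b,\qquad \gamma_U=\gamma(1+U),\qquad \omega=A+\gamma_U,\\
L=\lambda-\eta u,\qquad \theta=\frac{1+\nu U-\gamma x}{2\omega}-\mu(x-r)^2 .
\end{gather*}
Here $\mu=\mu_U$ if $Ux\geq0.9$ and $\mu=0$ otherwise, and the number $r=r_U$ is fixed below.

From the first expression in \eqref{eq:F}, subtract $\gamma$ times the left side of Lemma \ref{lem:three} and $A$ times that of Lemma \ref{lem:four}. Then add $\delta(\E Ux-P)+\nu\,\E U(k-x^2)$, which is zero. The coefficient of $k$ becomes
\[
1+\nu U-\gamma x-2\omega\theta=2\omega\mu(x-r)^2\geq0 .
\]
By \eqref{eq:basic} we may therefore replace $k$ by $\kappa_U-1+x^2$, where $\kappa_+=-y_2$ and $\kappa_-=y_1$. We obtain
\begin{equation}\label{eq:pair}
F\geq(15-\delta)y^2+(12-\delta)V-4AZ+\E\,(\Phi+\Lambda S+N\Pi),
\end{equation}
with the following functions of $U$ and $x$:
\begin{align*}
\Phi={}&3x^2-4y_0(3+\gamma\lambda)x+U\big(\delta x+(4\gamma\lambda-\nu)x^2-\gamma x^3\big)\\
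&-A(x^4-8\lambda x^3+12\lambda^2x^2)-2\gamma_U\lambda^2(1+x)-\omega\theta^2\\
&-4\lambda\big(A\lambda+(2A+\gamma_U)y_0\big)\theta+2\omega\mu(x-r)^2(\kappa_U-1+x^2),\\
\Lambda={}&(6+2\gamma\lambda)x+12A\lambda\eta x^2-4A\eta x^3+\big(4A(\lambda+\eta y_0+\lambda\eta)+2\gamma_U\lambda\big)\theta,\\
N={}&-12A\eta^2x^2-4A\eta(2+\eta)\theta .
\end{align*}
For $\mu=0$ and fixed $U$, let $r_U$ be the point at which the quartic $\Phi$ has its local minimum. Put $h_U=\Phi(r_U)$ and $h'_U=\Lambda(r_U)$.

\emph{Step 2: a pointwise inequality.} We claim that every pair satisfies
\begin{equation}\label{eq:point}
\Phi+\Lambda S+N\Pi\geq h_U+h'_US-RS^2-R'\Pi-M\Pi^2 .
\end{equation}
Let $\beta=\beta_U$ if $x<0$ and $\beta=0$ otherwise, and define
\[
q_1=\frac{\Phi-h_U}{(x-r)^2}-\frac{\beta^2}{4M},\qquad q_2=\frac{\Lambda-h'_U}{x-r},\qquad q_3=R+\frac{N+R'-\beta x}4 .
\]
Cut $[-1,1]$ at $0$, and also at $0.9\,U$ if $\mu_U>0$. All terms containing $\mu$ are divisible by $(x-r)^2$, so on each piece $q_1,q_2,q_3$ are quadratic polynomials in $x$. We check in Appendix \ref{app:tab} that
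\begin{equation}\label{eq:quad}
q_1>0,\qquad \frac{q_2^2}{4q_1}\leq q_3\leq R .
\end{equation}
Whenever $\beta>0$ we have $x<0<r$, so $M\Pi^2+\beta x\Pi\geq-\beta^2(x-r)^2/(4M)$. Moreover $\Pi\leq S^2/4$, and $N+R'-\beta x\leq0$ by \eqref{eq:quad}. Thus the left side of \eqref{eq:point} exceeds the right side by at least
\[
q_1(x-r)^2+q_2(x-r)S+q_3S^2 ,
\]
which is nonnegative by \eqref{eq:quad}.

\emph{Step 3: averaging.} Put $v=\E u=y_0-y$ and $\ell=\E L=\lambda-\eta v$. Then
\[
\E S=2v,\quad \E US=2(V-vy),\quad \E S^2=4v^2+2V,\quad \E\Pi=v^2,\quad \E\Pi^2=(v^2+V)^2 .
\]
Since $L=\ell-\eta(d-e)$ and $d\leq1$, the terms of $Z$ satisfy
\begin{gather*}
\E L^2=\ell^2+\eta^2V,\qquad \E Ld=-\ell y-\eta V,\qquad \E L^2d\leq-\ell^2y-2\ell\eta V+\eta^2V,\\
\tfrac1{16}\E J^2=\ell^2(\ell+2y)^2+2(\ell+\eta y+\ell\eta)^2V+\eta^2(2+\eta)^2V^2 .
\end{gather*}
Insert these and \eqref{eq:point} into \eqref{eq:pair}, and use $V^2\leq W(y)V$. The result is $F\geq G(y)+H(y)V$, where
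\begin{align*}
G(y)={}&(15-\delta)y^2+\tfrac{1-y}2(h_++2vh'_+)+\tfrac{1+y}2(h_-+2vh'_-)-(4R+R')v^2-4A\ell^2\\
&-4A\ell^2(\ell^2+4\ell y+y^2)-Mv^4,\\
H(y)={}&12-\delta+h'_+-h'_--2R-2Mv^2-\big(M+4A\eta^2(\eta^2+4\eta+2)\big)W(y)\\
&-4A\big(\eta^2(1+y)-6\ell\eta y+2(\ell+\eta y+\ell\eta)^2\big).
\end{align*}
Both $H$ and the first line of $G$ are quadratics in $y$ with negative leading coefficient. The second line of $G$ is concave on $[y_1,y_2]$, because $\ell$ is a positive increasing linear function of $y$ there. So $G$ and $H$ take their minima at endpoints. By Appendix \ref{app:tab} we have $G\geq-0.08005$ and $H>0$ at both endpoints. Hence $F\geq-0.08005$.
\end{proof}

\subsection{Some remarks}
If $y=0$, then Lemma \ref{lem:spec} and \eqref{eq:first} already give $F\geq-\frac1{12}$, which corresponds to the density $\frac{11}{384}>\frac1{34.91}$. The six rows deal with unequal color classes and supply the last few digits.

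The parameters were chosen so that $\Phi(1)\approx h_+$ and $\Lambda(1)\approx h'_+$ for $U=1$. Then \eqref{eq:point} is nearly sharp at $x=r$ and also at $x=1$, that is, for two vertices with the same neighborhood, as they occur in blow-ups.

\appendix
\section{Appendix: The parameters}\label{app:par}
All entries are exact.
\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|cc|ccccccc|ccc|cc|cc}
row&$y_1$&$y_2$&$y_0$&$A$&$\gamma$&$\lambda$&$\eta$&$\delta$&$\nu$&$R$&$R'$&$M$&$\beta_+$&$\beta_-$&$\mu_+$&$\mu_-$\\\hline
1&0&.02&.01&2.97&.25&.006&.52&.15&.015&3.15&2.25&1&0&0&.09&.19\\
2&.02&.0305&.026&2.56&.65&.017&.61&.16&.087&3.15&2.25&100&1&4&.03&.3\\
3&.0305&.048&.037&2.27&.85&.021&.685&.188&.14&3.25&2.3&60&2&6&0&.3\\
4&.048&.082&.06&2.2&.65&.022&.67&.17&.12&3.25&2.45&25&1&4&0&0\\
5&.082&.132&.1&2&.45&.028&.67&.12&.1&3.2&2.65&10&0&2&0&0\\
6&.132&.203&.16&1.5&.35&.04&.75&0&.1&3.3&3&10&1&2&0&0
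\end{tabular}
\end{center}

\section{Appendix: Tables for the verification}\label{app:tab}
We first check \eqref{eq:quad}. At the point $x_0+s(x_1-x_0)$ of a piece $[x_0,x_1]$, a quadratic $q$ is the average of its three \emph{control values}
\[
q(x_0),\qquad q(x_0)+\tfrac12(x_1-x_0)q'(x_0),\qquad q(x_1)
\]
with weights $(1-s)^2$, $2s(1-s)$ and $s^2$. All control values of $q_1$ exceed $0.001$, so $q_1>0$. On pieces with $\mu=0$, the quadratic $q_3-R$ has negative discriminant and negative leading coefficient. On the other five pieces the control values of $q_3$ are below $2.3$. Thus $q_3\leq R$.

Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the values of $q_3-q_2^2/(4q_1)$ formed from the first, second and third control values. This expression is concave in $(q_1,q_2,q_3)$ for $q_1>0$, so it is at least
\[
(1-s)^2\varepsilon_0+2s(1-s)\varepsilon_1+s^2\varepsilon_2 .
\]
It is therefore enough that $\varepsilon_0,\varepsilon_2\geq0$ and $\varepsilon_1\geq-\sqrt{\varepsilon_0\varepsilon_2}$.

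For example, in row 3 with $U=1$ we have
\begin{align*}
\Phi&\approx-0.086698-0.135596x+2.873890x^2-0.46864x^3-2.27x^4,\\
\Lambda&\approx0.089424+5.969024x+0.391847x^2-6.2198x^3,
\end{align*}
so $r\approx0.023750$. On $[0,1]$ this gives
\begin{align*}
q_1&\approx2.847788-0.576466x-2.27x^2,\\
q_2&\approx5.974822+0.244126x-6.2198x^2,\\
q_3&\approx3.225561+0.446950x-3.195422x^2,
\end{align*}
and $(\varepsilon_0,\varepsilon_1,\varepsilon_2)\approx(0.092,-0.182,0.477)$.

The next table lists $r,h,h'$ to within one unit of the last digit. It also lists $100(\varepsilon_0,\varepsilon_1,\varepsilon_2)$, rounded down, for every piece. Each triple satisfies the condition above.
\begin{center}\footnotesize
$\begin{array}{cc|rrr|ccc}
\text{row}&U&r_U&h_U&h'_U&x\leq0,\ \mu=0&x\geq0,\ \mu=0&\mu>0\\\hline
1&+&-.011141&-.074919&-.04103&(2,17,13)&(13,9,70)&(90,107,120)\\
1&-&.037883&-.086309&.25517&(31,-12,9)&(9,31,71)&(112,104,79)\\
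2&+&.010491&-.079613&.13133&(9,31,6)&(6,-9,49)&(55,65,63)\\
2&-&.058079&-.093944&.42528&(44,-8,6)&(10,67,62)&(189,173,132)\\
3&+&.023750&-.088304&.23133&(3,50,7)&(9,-19,47)&\\
3&-&.076060&-.102963&.55521&(41,-10,8)&(22,99,60)&(200,186,153)\\
4&+&.078903&-.113860&.58731&(15,28,6)&(8,-8,58)&\\
4&-&.121458&-.140064&.85066&(44,-6,18)&(32,96,67)&\\
5&+&.178838&-.204361&1.23011&(3,1,2)&(2,-1,76)&\\
5&-&.195454&-.232211&1.33958&(16,-4,27)&(36,87,76)&\\
6&+&.351436&-.468274&2.25540&(14,6,8)&(11,19,98)&\\
6&-&.292339&-.425466&1.99906&(11,15,44)&(52,103,92)&
\end{array}$
\end{center}
Finally, these are the endpoint values for Step 3, rounded down.
\begin{center}\footnotesize
$\begin{array}{c|cccccc}
\text{row}&1&2&3&4&5&6\\\hline
G(y_1)&-.07997&-.07998&-.08005&-.07997&-.08003&-.07945\\
G(y_2)&-.07997&-.08005&-.08000&-.08004&-.07984&-.06970\\
H(y_1)&2.01&1.07&0.32&0.66&0.43&0.99\\
H(y_2)&1.93&0.93&0.02&0.10&0.35&1.02
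\end{array}$
\end{center}

\end{document}
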